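\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\ub}{\mathrm{b}}

\title[Equicontinuous factors and winding numbers]{On equicontinuous factors and
winding numbers: a short proof of Edeko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 22C05}

\begin{document}

\begin{abstract}
Let an abelian group act on a locally path-connected compact space $K$ with finite
first Betti number, and suppose that the constants are the only invariant continuous
functions. Under a countability assumption, Edeko proved that each equicontinuous
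factor is a minimal rotation flow on a group $F\times\T^m$ with $|F|\leq\ub_0(K)$ and
$m\leq\ub_1(K)/\ub_0(K)$. We give a short proof which does not need the countability
assumption. It sends each character of the factor to its winding numbers along
finitely many loops in one component of $K$. The kernel of this homomorphism is dual
to $F$, and its image is dual to $\T^m$.
\end{abstract}

\maketitle

A minimal equicontinuous action of an abelian group is an action by rotations on a
compact abelian group. When such an action is a factor of a flow on a space $K$, one
may ask how far the topology of $K$ restricts the compact group. Hauser and J\"ager
showed that for a homeomorphism of the two-torus, a minimal maximal equicontinuous
factor can only be a point, a circle, or a two-torus, see \cite[Theorem~3.1]{HJ}.
The main theorem of Edeko's article \cite{Edeko} extends this as follows.

\begin{theorem*}
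  Let $G$ be an abelian group and $(K,G)$ a flow on a locally path-connected compact
  space with $\ub_1(K)<\infty$. Assume that every $G$-invariant $f\in\uC(K)$ is
  constant. Then each equicontinuous factor of $(K,G)$ is isomorphic to a minimal
  action of $G$ by rotations on $F\times\T^m$, where $F$ is a finite abelian group,
  \[
    |F|\leq\ub_0(K), \qquad\text{and}\qquad m\leq\frac{\ub_1(K)}{\ub_0(K)}.
  \]
\end{theorem*}

In \cite{Edeko} it is assumed in addition that $K$ is metrizable or $G$ is separable.
The proof there, which is the only earlier one we know of, starts from the theorem
that the map onto the maximal equicontinuous factor has connected fibers
\cite[Theorem~2.12]{HJ}. It then uses the classification of locally connected
metrizable compact abelian groups, and a theorem of Calcut, Gompf, and McCarthy
\cite{CGM} on fundamental groups of quotient spaces. A further argument with separable
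subalgebras of $\uC(K)$ excludes nonmetrizable factors, and one with quotients of Lie
groups passes from the maximal factor to the others.

Our proof needs none of these steps. Its dynamical content is the remark that a
continuous logarithm of an eigenfunction on a component of $K$ has a maximum, so that
no homeomorphism of that component can shift it by a nonzero constant. The other
ingredients are the representation of minimal equicontinuous flows as rotations,
Pontryagin duality, and basic facts on the fundamental group. From \cite{Edeko} we keep
the reduction to rotations and the observation that all components of $K$ have the same
first Betti number.

Studying eigenfunctions through their homotopy classes is a classical idea which goes
back at least to Schwartzman \cite{Schwartzman}. Early results on spaces with trivial
fundamental group or first cohomology are due to Chu and Geraghty \cite{CG},
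Furstenberg \cite{Furstenberg}, and Keynes and Robertson \cite{KR}; the last of these is
compared in \cite{Edeko} with the case $\ub_1(K)=0$. Closest to our approach is the work
of Barge, Kellendonk, and Schmieding \cite[Section~3.2]{BKS}. For minimal
$\R^n$-actions on tiling spaces, they embed the group of eigenvalues into the first
\v{C}ech cohomology group by differentiating along orbits and integrating against an
invariant measure. We regard the connected case of our
Lemma~\ref{lem:log}(b) as folklore from this circle of ideas. The point of this note is
that a version for several components, which requires no minimality, derivatives, or
measures, gives the Lie structure and both bounds of the theorem at once.

Section~\ref{sec:prelim} recalls the facts on rotations and characters that we use.
Section~\ref{sec:log} contains a topological and a dynamical lemma, and
Section~\ref{sec:main} combines them to prove the theorem.

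\medskip
\textbf{Notation and Terminology.} Compact spaces are nonempty and Hausdorff, and $\T$
is the group of complex numbers of modulus one. A \emph{flow} $(K,G)$ is a continuous
action of a topological group $G$ on a compact space $K$; we write $g$ also for the map
$x\mapsto gx$. The flow is \emph{equicontinuous} if these maps form an equicontinuous
family, and \emph{minimal} if $\emptyset$ and $K$ are the only closed invariant sets. A
flow $(L,G)$ is a \emph{factor} of $(K,G)$ if there is a continuous equivariant
surjection $p\colon K\to L$. By an \emph{eigenfunction} we mean a continuous
$u\colon K\to\T$ such that $u\circ g$ is a constant multiple of $u$ for each $g\in G$.
The Betti numbers of a space $X$ are $\ub_i(X)=\dim_\Q(\Q\otimes H_i(X))$, where $H_i$
denotes singular homology. The winding number of a loop $\gamma$ in $\T$ is
$\deg(\gamma)$.

\section{Factors and characters}\label{sec:prelim}

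We use two textbook results. For the first see \cite[Chapter~3, Theorem~6]{Auslander},
and for the second see \cite[Chapters~1 and~2]{Rudin}.

\begin{itemize}
  \item[(R)] If $G$ is abelian and $(L,G)$ is minimal and equicontinuous, then $L$
  carries the structure of a compact abelian group on which $G$ acts by rotations:
  there is a continuous homomorphism $\alpha\colon G\to L$ with $gy=\alpha(g)y$ for all
  $g\in G$ and $y\in L$.
  \item[(D)] Let $L$ be a compact abelian group and $\widehat L$ its group of
  continuous characters. Distinct characters are linearly independent in $\uC(L)$.
  If $\widehat L\cong N\times\Z^m$ with $N$ finite, then by Pontryagin duality
  $L\cong\widehat N\times\T^m$ as topological groups, and $|\widehat N|=|N|$.
\end{itemize}

The following well-known lemma allows us to apply (R).

\begin{lemma}\label{lem:minimal}
  If every invariant continuous function of a flow $(K,G)$ is constant, then each
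  equicontinuous factor $(L,G)$ is minimal.
\end{lemma}
\begin{proof}
  Otherwise there are a nonempty closed invariant set $Z\subsetneq L$ and a nonzero
  continuous $f\colon L\to[0,1]$ vanishing on $Z$. The function $\sup_{g\in G}f\circ g$
  is invariant, and it is continuous by equicontinuity. It vanishes on $Z$ but not
  everywhere, so its pullback to $K$ contradicts the hypothesis.
\end{proof}

\section{Local path-connectedness and logarithms of eigenfunctions}\label{sec:log}

We first record the standard fact that $\ub_1(X)$ winding numbers decide whether a
circle-valued function on $X$ has a continuous logarithm. The set $\uC(X,\T)$ of
continuous maps $X\to\T$ is a group under pointwise multiplication.

\begin{lemma}\label{lem:winding}
  Let $X$ be a path-connected, locally path-connected space with $r=\ub_1(X)<\infty$.
  Then there is a homomorphism $w\colon\uC(X,\T)\to\Z^r$ such that each $u\in\ker w$
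  is of the form $u=e^{2\pi ih}$ with $h\colon X\to\R$ continuous.
\end{lemma}
\begin{proof}
  Since $H_1(X)$ is the abelianization of $\pi_1(X)$ \cite[Theorem~2A.1]{Hatcher},
  there are loops $\gamma_1,\dots,\gamma_r$ whose classes form a basis of
  $\Q\otimes H_1(X)$. Put
  \[
    w(u)=\bigl(\deg(u\circ\gamma_1),\dots,\deg(u\circ\gamma_r)\bigr).
  \]
  Winding numbers add under pointwise products, so $w$ is a homomorphism. For fixed
  $u$, the homomorphism $u_*\colon\pi_1(X)\to\Z$, $[\gamma]\mapsto\deg(u\circ\gamma)$,
  induces a linear functional on $\Q\otimes H_1(X)$. If $w(u)=0$, this functional
  vanishes on a basis, and hence $u_*=0$. On a path-connected, locally path-connected
  space, this is the criterion for $u$ to lift through the covering $\R\to\T$,
  $t\mapsto e^{2\pi it}$, see \cite[Proposition~1.33]{Hatcher}.
\end{proof}

The components of a locally path-connected compact space $K$ are open, compact, and
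path-connected. In particular, their number is finite and equals $\ub_0(K)$.

\begin{lemma}\label{lem:log}
  Let $(K,G)$ be a flow on a locally path-connected compact space such that every
  invariant $f\in\uC(K)$ is constant, and let $K_0$ be a component of $K$.
  \begin{itemize}
    \item[(a)] Each component of $K$ is of the form $gK_0$ with $g\in G$, and
    $\ub_1(K)=\ub_0(K)\,\ub_1(K_0)$.
    \item[(b)] If $u$ is an eigenfunction and $u|_{K_0}=e^{2\pi ih}$ for a continuous
    $h\colon K_0\to\R$, then $u$ is constant on each component of $K$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The set $GK_0$ is a union of components, so its indicator function is continuous.
  It is also invariant, whence $GK_0=K$. Thus all components are translates of $K_0$.
  As $H_1(K)$ is the direct sum of their first homology groups, (a) follows.

  For (b), consider first an element $g\in G$ with $gK_0=K_0$, and let
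  $u\circ g=\lambda u$. On the connected set $K_0$, the continuous function
  $h\circ g-h$ takes values in the discrete set $\{t\in\R\mid e^{2\pi it}=\lambda\}$,
  so it is constant. Since $h\circ g$ and $h$ have the same maximum on $K_0$, the
  constant is zero. Hence $h\circ g=h$ whenever $gK_0=K_0$.

  We can therefore define $f\colon K\to\R$ by
  \[
    f(gx)=h(x)\qquad(g\in G,\ x\in K_0).
  \]
  Indeed, if $gx=g'x'$ with $x,x'\in K_0$, then $g^{-1}g'$ sends $x'$ to $x$, so it maps
  $K_0$ onto itself and $h(x)=h(x')$. The function $f$ is invariant, and it is
  continuous because it equals $h\circ g^{-1}$ on the open set $gK_0$. So $f$ is
  constant. It follows that $u$ is constant on $K_0$ and, being an eigenfunction, on
  each $gK_0$.
\end{proof}

\section{Equicontinuous factors}\label{sec:main}

We now apply the two preceding lemmas to the characters of an equicontinuous factor.

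\begin{theorem}\label{thm:main}
  Let $G$ be an abelian group and $(K,G)$ a flow on a locally path-connected compact
  space with $\ub_1(K)<\infty$. Assume that every $G$-invariant $f\in\uC(K)$ is
  constant. Then each equicontinuous factor $(L,G)$ of $(K,G)$ is isomorphic to a
  minimal action of $G$ by rotations on $F\times\T^m$, where $F$ is a finite abelian
  group, $|F|\leq\ub_0(K)$, and $m\leq\ub_1(K)/\ub_0(K)$.
\end{theorem}
\begin{proof}
  Let $p\colon K\to L$ be the factor map. By Lemma~\ref{lem:minimal} and (R), $L$ is a
  compact abelian group on which $G$ acts minimally by rotations. For each
  $\chi\in\widehat L$, the function $\chi\circ p$ is an eigenfunction, since
  $\chi(p(gx))=\chi(\alpha(g))\,\chi(p(x))$.

  Fix a component $K_0$ of $K$. By Lemma~\ref{lem:log}(a), its first Betti number is
  $r=\ub_1(K)/\ub_0(K)$. With $w$ as in Lemma~\ref{lem:winding} for $X=K_0$, consider
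  the homomorphism
  \[
    W\colon\widehat L\to\Z^r,\qquad W(\chi)=w(\chi\circ p|_{K_0}),
  \]
  and let $N$ be its kernel. By Lemmas~\ref{lem:winding} and~\ref{lem:log}(b), the
  functions $\chi\circ p$ with $\chi\in N$ are constant on each component of $K$, so
  they lie in a vector space of dimension $\ub_0(K)$. They are linearly independent by
  (D) and the surjectivity of $p$. Thus $|N|\leq\ub_0(K)$.

  The image of $W$ is a subgroup of $\Z^r$, hence free abelian of some rank $m\leq r$.
  A surjection of abelian groups onto a free abelian group splits, and so
  $\widehat L\cong N\times\Z^m$. By (D), $L\cong F\times\T^m$ with $F=\widehat N$ and
  $|F|=|N|$. This isomorphism of topological groups carries rotations to rotations.
\end{proof}

\begin{remark}
  Both bounds are attained by a minimal rotation of $K=\Z/n\Z\times\T^m$, for which
  $\ub_0(K)=n$ and $\ub_1(K)=nm$. In particular, the words ``less than'' in the first
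  half of the statement in \cite{Edeko} mean ``at most'', as its second half makes
  explicit.
\end{remark}

\begin{remark}
  Local path-connectedness served only to make the components open and to supply the
  map $w$ together with the value of $r$. Let $K$ be any compact space with $n<\infty$
  components, and suppose that for one component $K_0$ the Bruschlinsky group
  \[
    \uC(K_0,\T)\big/\{e^{2\pi ih}\mid h\in\uC(K_0,\R)\}\cong\check H^1(K_0;\Z)
  \]
  is isomorphic to $\Z^r$. Then the quotient map can take the place of $w$. Under the
  same assumptions on the action, the proof shows that each equicontinuous factor is a
  minimal rotation flow on $F\times\T^m$ with $|F|\leq n$ and $m\leq r$, whether or not
  $K$ is locally connected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Auslander}
J.~Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland Mathematics
Studies 153, North-Holland, Amsterdam, 1988.

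\bibitem{BKS}
M.~Barge, J.~Kellendonk, and S.~Schmieding, \emph{Maximal equicontinuous factors and
cohomology for tiling spaces}, Fund. Math. \textbf{218} (2012), arXiv:1204.1432.

\bibitem{CGM}
J.~S. Calcut, R.~E. Gompf, and J.~D. McCarthy, \emph{On fundamental groups of quotient
spaces}, Topology Appl. \textbf{159} (2012), 322--330.

\bibitem{CG}
H.~Chu and M.~A. Geraghty, \emph{The fundamental group and the first cohomology group
of a minimal set}, Bull. Amer. Math. Soc. \textbf{69} (1963), 377--381.

\bibitem{Edeko}
N.~Edeko, \emph{On equicontinuous factors of flows on locally path-connected compact
spaces}, arXiv:1904.12203 (2019).

\bibitem{Furstenberg}
H.~Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85}
(1963), 477--515.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{HJ}
T.~Hauser and T.~J\"ager, \emph{Monotonicity of maximal equicontinuous factors and an
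application to toral flows}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4539--4554.

\bibitem{KR}
H.~B. Keynes and J.~B. Robertson, \emph{Eigenvalue theorems in topological
transformation groups}, Trans. Amer. Math. Soc. \textbf{139} (1969), 359--369.

\bibitem{Rudin}
W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem{Schwartzman}
S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. (2) \textbf{66} (1957),
270--284.

\end{thebibliography}

\end{document}
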